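# Critical Temperature of a Repulsive Bose Gas in Any Power-Law Potential: A Many-Body Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive from the many-body Hamiltonian the temperature at which $N$ repulsive bosons, hard spheres included, start to condense in a potential proportional to $r^n$. The result holds for every $n>0$ and for scattering lengths up to $N^{-2n/3(n+2)}$ trap lengths, apart from logarithms. The interaction shift is finite and negative for all $n$, with no change of sign at $n=6$. It adds to a finite-size shift whose scale changes from $N^{-2n/3(n+2)}$ to $N^{-(n+6)/3(n+2)}$ at $n=6$. In the thermodynamic limit we prove the corresponding upper bound on the critical temperature, with an explicit error.

---

Experiments on trapped atoms resolve the effect of the interaction on the temperature $T_c$ of Bose–Einstein condensation.$^{1,2}$ In a harmonic trap, weak repulsion lowers $T_c$ in proportion to the scattering length $a$, as predicted by mean-field theory.$^{3}$ The finite number of atoms gives a second shift.$^{4}$

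For potentials proportional to $r^n$, the ideal critical temperature $T_0$ was found in Ref. 5, and mean-field shifts in Refs. 6 and 7. The two coefficients reported by Salasnich$^{7}$ diverge and change sign at $n=6$. Later work with the local density approximation$^{8,9}$ gave an interaction coefficient that is finite for all $n$, followed by terms of order $a^{1+6/n}$ and $a^2$. The finite-size shift in steep traps has also been debated.$^{10}$ None of these treatments of the interaction controls its approximations at the transition.

The rigorous results concern other regimes. In the Gross–Pitaevskii limit, $T_c$ is known to leading order in a harmonic trap.$^{11}$ The closest work is that of Deuchert and Seiringer,$^{12}$ who proved a negative shift for $n=2$ and a weak, smooth interaction whose range is the size of the cloud. For the dilute homogeneous gas there are upper bounds of order $\sqrt a$ on the shift,$^{13,14}$ and a recent preprint proves condensation at some positive temperature.$^{15}$

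Here we prove a formula containing both shifts, Eq. (27), for short-range repulsion and every $n$. The value of the interaction coefficient is the one predicted in Refs. 8 and 9. The new result is its derivation from the Hamiltonian, at finite $N$ and through the onset of condensation.

We use the loop representation$^{16}$ and expand in collisions as in Ref. 13. We subdivide the thermal period, as is also done in Ref. 14. The expansion is closed by a continuity argument modelled on that of Brydges, Fröhlich and Sokal.$^{17}$ Their correlation inequalities are not available here. Instead we estimate the gas in all repulsive environments at once, an idea used for classical gases by Michelen and Perkins.$^{18}$

Set $\hbar^2/2m=k_B=1$ and consider the grand canonical Gibbs state, in three dimensions, of

$$\sum_i\big(-\Delta_i+U(x_i)\big)+\sum_{i<j}v(x_i-x_j),\qquad U(x)=\frac{|x|^n}{r_0^{\,n+2}},\qquad v(x)=\frac{w(x/a)}{a^2}.\tag{1}$$

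The fixed radial function $w$ has values in $[0,\infty]$, finite range and scattering length 1. It is bounded below by a positive constant near the origin. Let $\rho_1$ be the one-particle density matrix. Its trace is the mean particle number, and its largest eigenvalue $N_0$ is the condensate number. We put

$$s=\frac3n,\quad \alpha=s+\frac32,\quad \theta=\min(1,2s),\quad \lambda=\sqrt{\frac{4\pi}T},\quad \bar a=\frac a\lambda,\quad \tau=\frac1{Tr_0^2}.\tag{2}$$

The temperature $T_0$ is defined by $N=c_n\zeta(\alpha)\tau_0^{-\alpha}$, with $c_n=\Gamma(1+s)/(6\sqrt\pi)$. Here and below $\tau_0$ and $\bar a_0$ are the values at $T_0$. The eigenvalues of $H=-\Delta+|x|^n$ are $\varepsilon_0<\varepsilon_1\le\cdots$.

Write the chemical potential as $\mu=\nu+\sigma$, where $\sigma=16\pi a\rho_c$ and $\rho_c=\zeta(3/2)\lambda^{-3}$. We compare with the ideal gas at chemical potential $\nu<\varepsilon_0/r_0^2$, whose ground-state occupation we call $M$. For $M\ge1$ and $\tau\le1$ define

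$$\ell^2=\min(M,1/\tau),\qquad X=\max(1,M\tau),\qquad \Lambda=\ln(1/\bar a).$$

We assume that $\bar a$ is small and that

$$\bar a\,\ell\,(X\Lambda)^{C_1}\le1\tag{3}$$

for a sufficiently large $C_1$. All constants $c,C,C_i$ depend only on $n$ and $w$.

Up to Eq. (23), both $F\lesssim F'$ and $F=O(F')$ mean $|F|\le C(X\Lambda)^CF'$, and $O(a^\infty)$ means $O(a^m)$ for every $m$. In that part we choose the unit of length so that $T=1/2$. Then $\lambda^2=8\pi$, $a\lesssim1/\ell$, $\ell\le r_0$ and $|\nu|\le C\ell^{-2}$.

We cut each thermal period in two. A *site* is a point of $\mathbb R^3$ with a label 0 or 1, and integrals over sites include the sum over labels. A *leg* $\gamma$ is a Brownian path of duration 1 and generator $\Delta$, from a site $\gamma_-$ to a site $\gamma_+$ with the other label. The measure $d\gamma$ is Lebesgue measure for $\gamma_-$ times Wiener measure. We write $p_k$ for the heat kernel. Between sites it is set to zero unless the labels match the parity of $k$. Legs with the same starting label interact through

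$$f(\gamma,\gamma')=1-\exp\Big(-\int_0^1v(\gamma(t)-\gamma'(t))\,dt\Big),$$

and $f=0$ for other pairs.

An *environment* is a measurable function of one leg with $0\le q\le q_0$, where $q_0(\gamma)=\exp(-\int_0^1U(\gamma(t))dt)$. A finite family $\xi$ of legs has weight

$$\pi_q(\xi)=\prod_{\gamma\in\xi}e^\mu q(\gamma)\prod_{\text{pairs in }\xi}(1-f).$$

Let $Z(q)\ge1$ be the integral of $\pi_q$ over unordered collections of closed loops, with a factor $1/k$ for each loop of $k$ legs. Thus $Z(q_0)$ is the partition function. Define

$$q_\xi(\gamma)=q(\gamma)\prod_{\gamma'\in\xi}\big(1-f(\gamma,\gamma')\big),\qquad A_q(\xi)=\pi_q(\xi)\,\frac{Z(q_\xi)}{Z(q)}.$$

Since $q_\xi\le q$, this is again an environment, and

$$A_q(\xi\cup\xi')=A_q(\xi)\,A_{q_\xi}(\xi'),\qquad A_q(\gamma)\le e^\mu q(\gamma).\tag{4}$$

Let $G_q(x,y)$ be the integral of $A_q$ over paths from $x$ to $y$ with at least one leg. By the Feynman–Kac formula,$^{16}$ $\rho_1$ is $G_{q_0}$ between sites of label 0. Let $P_q(x,y)$ be the integral of $q$ over single legs from $x$ to $y$. The ideal counterpart of $G_q$ is

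$$R_q=\sum_{k\ge1}K_q^k,\qquad K_q=e^\nu P_q .$$

A hat adds the identity kernel, so that $\hat G_q=I+G_q$.

The central estimate is the following. *Under condition (3), in every environment,*

$$|G_q(x,y)-R_q(x,y)|\lesssim a\,h(x-y),\qquad h(x)=(1+|x|/\ell)^{-4}.\tag{5}$$

Its proof runs through Eq. (18).

We use the majorant $g(x)=[(1+|x|)^{-1}+\ell^{-1}]h(x)$, which satisfies

$$g(x+z)\le(1+|z|)^5g(x),\qquad \int g\le C\ell^2,\qquad g*g\le C\ell h,\qquad g*g^3\lesssim g.\tag{6}$$

For the convolutions, use $\int g^2\le C\ell$, $\int g^3\lesssim1$, and the fact that one of the two arguments has length at least $|x|/2$.

The ideal kernel obeys

$$R_q(x,y)\lesssim(1+|x-y|)^{-1}e^{-c(|x-y|/\ell)^c}\lesssim g(x-y).\tag{7}$$

Indeed, if $\nu\le-\varepsilon_0/r_0^2$, then $\nu\le-c\ell^{-2}$ and it suffices to use $P_q^k\le p_k$. Otherwise $\ell$ is comparable to $r_0$, and the same bound handles $k\le r_0^2$. For larger $k$ we rescale by $r_0$ and use, for $t\ge1$,

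$$e^{-tH}(x,y)\le e^{-(t-1)\varepsilon_0}\big[e^{-H}(x,x)\,e^{-H}(y,y)\big]^{1/2},\qquad e^{-H}(x,x)\le Ce^{-c|x|^c}.$$

These terms sum to at most $CMr_0^{-3}\le CX/\ell$ times the exponential in (7).

Let $B(t)$ be the supremum of $|G_q-R_q|/h$ over all sites and all $q\le tq_0$, for $0\le t\le1$. Then $B(0)=0$, and $B$ is continuous. To see this, divide space into cubes so small that $v\ge ca^{-2}$ between any two points of a cube. The interaction grows quadratically with the occupation of a cube, and $U\to\infty$. Hence any $m$ points satisfy

$$\sum v+\tfrac12\sum U\ge(|\mu|+2)m-C',$$

where $C'$ may depend on all parameters but not on $m$. The numerator and denominator of $G_{tq}$ are power series in $t$. They and their derivatives are therefore dominated, uniformly in $q\le q_0$, by those of an ideal gas with chemical potential $-1$ in the trap $U/2$. Its open-path kernel decays exponentially. Also $\partial_tR_{tq}\le R_{q_0}\hat R_{q_0}\lesssim\ell h$. So $B$ is Lipschitz.

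It now suffices to show that $B(t)\le1/\ell$ implies $B(t)\lesssim a$. By (3) the latter gives $B(t)\le1/(2\ell)$, and continuity then yields (5). We therefore assume $B(t)\le1/\ell$, so that $G_q\lesssim g$ for all $q\le tq_0$.

Call a kernel *small* if its modulus is at most $\mathsf r(x-y)$, where $g*\mathsf r\lesssim(a/\ell)g$. By (6) it is enough that $\int(1+|z|)^5\,\mathsf r(z)\,dz\lesssim a/\ell$. The kernel $a^2g^3$ is also small.

We need three facts about collisions. Let $Q$ be the density of $f\,d\gamma\,d\gamma'$ with respect to the starting points $x_1,x_2$ and the end points $y_1,y_2$. It is the free centre-of-mass kernel times $Y_1(x_1-x_2,y_1-y_2)$, where $Y_t=e^{2t\Delta}-e^{t(2\Delta-v)}$.

The relative motion started at $z$ reaches the support of $v$ before time 1 with probability at most $C\min(1,a/|z|)e^{-cz^2}$. This also bounds $\int Y_t(z',z)dz'$ for $t\le1$. We have $Y_1\le Y_{1/2}e^\Delta+e^\Delta Y_{1/2}$ pointwise. Stopping the motion at the hitting time gives the first fact,

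$$Q\le Ca\big(|x_1-x_2|^{-1}+|y_1-y_2|^{-1}\big)e^{-cd^2},\tag{8}$$

where $d$ is the diameter of the four points.

The second fact is that $Q$ is close to a contact interaction:

$$\int|Q-Q_0|\,dx_1dx_2dy_2\le Ca^2\Lambda,\qquad Q_0=8\pi a\int_0^1\!dt\int\!dz\prod_{i=1,2}p_t(x_i-z)\,p_{1-t}(z-y_i).\tag{9}$$

For bounded $v$, let $\psi$ solve $2\Delta\psi=v\psi$ with $\psi\to1$ at infinity. Then $\int v\psi=8\pi a$, and Newton's theorem gives $0\le1-\psi\le a/|z|$ and $|\nabla\psi|\le a/|z|^2$. Differentiating $Y_t\,\psi\, e^{2(1-t)\Delta}$ in $t$ and integrating, we find

$$Y_1=\int_0^1e^{2t\Delta}\,v\psi\,e^{2(1-t)\Delta}dt+Y_1(1-\psi)+4\int_0^1Y_t\,\nabla\psi\cdot\nabla e^{2(1-t)\Delta}dt .$$

By the hitting bound and $\|\nabla p_t\|_1\le Ct^{-1/2}$, the last two kernels have $L^1$ norms at most $Ca^2$ and $Ca^2\Lambda$. Replacing $v\psi$ by a point mass $8\pi a$ at the origin costs another $Ca^2$. This proves (9). Unbounded $v$ follows by monotone approximation, since the kernels and the scattering lengths converge.

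The third fact concerns $\varphi(\gamma)=\int f(\gamma,\gamma')d\gamma'$. Cut $[0,1]$ into $\lceil a^{-2}\rceil$ equal intervals, and let $o_i$ be the oscillation of $\gamma$ on the $i$-th one. The volume of starting points of $\gamma'$ that allow a collision gives $\varphi\le C\sum_i(a+o_i)^3$. Under Wiener measure, therefore,

$$\mathbb E\varphi^2\le Ca^2,\qquad \mathbb P(\varphi>Ca\Lambda^3)=O(a^\infty).\tag{10}$$

Three legs joined by two factors $f$ have mass $\mathbb E\varphi^2$ per unit volume. The part in which some leg has diameter above $\Lambda$ is $O(a^\infty)$, even with polynomial weights. So the kernel between any starting point and any end point of such a triple is small.

We now expand $E_q=G_q-\hat G_qK_q$, which satisfies

$$G_q-R_q=E_q+E_qR_q.\tag{11}$$

Split a path into its last leg $\gamma$ and the rest $\omega$, which may be empty. By (4),

$$A_q(\omega\cup\gamma)=A_q(\omega)\,e^\mu q(\gamma)\Big\langle\prod_{\gamma'\in\omega\cup\eta}\big(1-f(\gamma,\gamma')\big)\Big\rangle,$$

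where $\eta$ is the set of legs of the loop gas in the environment $q_\omega$. The product equals $1-\sum f(\gamma,\gamma')$, with an error at most $\sum_{\gamma'\ne\gamma''}f(\gamma,\gamma')f(\gamma,\gamma'')$.

In the linear term we cut out $\gamma'$, which leaves two open paths. If $\gamma'$ lay on a loop, they run $x\to\gamma_-$ and $\gamma'_+\to\gamma'_-$, and the choice of $\gamma'$ cancels the factor $1/k$. If it lay on $\omega$, they run $x\to\gamma'_-$ and $\gamma'_+\to\gamma_-$. We then drop the interaction of $\gamma'$ with the remaining legs $\gamma''$, at a cost of at most $\sum f(\gamma,\gamma')f(\gamma',\gamma'')$.

Both errors involve three legs with the same starting label. Cutting them out leaves one path from $x$ and two paths from $\gamma'_+$ and $\gamma''_+$. Each of the last two changes label, so it has at least one leg and sums, by (4), to a factor $G\lesssim1$. This is the reason for using half periods. By the third fact, both errors are bounded by $\hat G_q$ times a small kernel.

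Define

$$\Sigma_q[F](x,y)=\iint f(\gamma,\gamma')q(\gamma)q(\gamma')\,\delta(\gamma_+-y)\big[\delta(\gamma_--x)F(\gamma'_+,\gamma'_-)+\delta(\gamma'_--x)F(\gamma'_+,\gamma_-)\big]d\gamma\,d\gamma'.$$

Since $e^\mu-e^\nu=\sigma+O(a/\ell)$ and $e^{2\mu}=1+O(1/\ell)$, we have shown that

$$E_q(x,y)=\int dx'\!\int_{\omega:x\to x'}\!A_q(\omega)\big(\sigma P_q-\Sigma_q[G_{q_\omega}]\big)(x',y)+O(\hat G_q\mathsf r).\tag{12}$$

Stopping the expansion one order earlier and using (8) gives the cruder bound $|E_q|\lesssim ag$.

Next we replace $G_{q_\omega}$ by $R_q$ in (12). Replacing it by $R_{q_\omega}$ costs a small kernel, because $B(t)\le1/\ell$. Moreover,

$$0\le R_q-R_{q_\omega}\le\hat R_q(K_q-K_{q_\omega})\hat R_q,\qquad q-q_\omega\le\sum_{\gamma''\in\omega}f(\cdot,\gamma'').$$

Cut $\omega$ at $\gamma''$ and use (4). The error is bounded by $\hat G_q$ times a kernel made of two factors $Q$ joined by three lines $\hat g$. Two of the lines are the resolvents above, and the third is the part of $\omega$ after $\gamma''$. Each term of this kernel contains two Coulomb singularities from (8). Their product is locally integrable, also when some lines are identities. By (6) the kernel is $O(a^2g^3)$, hence small. Thus

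$$E_q=\hat G_qS_q+O(\hat G_q\mathsf r),\qquad S_q=\sigma P_q-\Sigma_q[R_q].\tag{13}$$

In (11) we have $|E_q|\lesssim ah$ and $\hat G_q\mathsf rR_q\lesssim ah$. It remains to bound $\hat G_qS_qR_q$.

Put $j=\lfloor\ell^2\rfloor$ and $R_*=\sum_{k\ge1}p_k$. We have $\sum_{k>j}K_q^k=K_q^jR_q\lesssim1/\ell$ and $\sum_{k\le j}|e^{\nu k}-1|k^{-3/2}\le C/\ell$. Therefore

$$R_q=R_*-\sum_{k\le j}(p_k-P_q^k)+O(1/\ell).$$

Only odd $k$ enter $\Sigma$, and $\sum_{k\text{ odd}}p_{k+1}(0)=\rho_c$. By (8) and (9), $\Sigma_1[R_*]-\sigma p_1$ is then small, where $\Sigma_1$ has $q=1$. This cancellation dictates the choice of $\sigma$. Up to a small kernel,

$$|S_q|\le S':=\sigma(p_1-P_q)+(\Sigma_1-\Sigma_q)[R_*]+\Sigma_1\Big[\sum_{k\le j}(p_k-P_q^k)\Big].$$

By (8), $S'R_q\lesssim ag$. In $G_qS'R_q$ we use $R_q\le Cp_1\hat R_q$. Let $d_k(y)$ be the integral of $p_k-P_q^k$ over both end points in the ball of radius $2\Lambda$ about $y$. We apply (10) to the second term of $S'$, with $1-qq'\le(1-q)+(1-q')$, and (8) to the third. Distances above $\Lambda$ contribute $O(a^\infty)$, and we obtain

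$$(G_qS'R_q)(x,x')\lesssim a\sum_{k\le j}\int g(x-y)\,d_k(y)\,\hat R_q(y,x')\,dy+a\,h(x-x').\tag{14}$$

The last step uses the fact that a depleted region also kills the paths that cross it. Regard $q$ as a survival probability. Then $u_i(y)=1-\int P_q^i(x,y)dx$ is the probability that a path of $i$ legs ending at $y$ is killed, and it increases with $i$. As row vectors, $u_i=\sum_{m<i}u_1P_q^m$, and

$$(u_1\hat R_q)(x')=1+(1-e^{-\nu})\int R_q(y,x')dy\lesssim1 .$$

Since $P_q\le p_1$ commutes with $\hat R_q$, it follows that

$$\int u_i(y)\hat R_q(y,x')\,dy\lesssim i.\tag{15}$$

We also claim that

$$d_k(y)\lesssim k^{-3/2}u_J(y)+O(a^\infty),\qquad J=\lceil4\Lambda^2k\rceil.\tag{16}$$

Divide the $k$ legs into blocks of lengths $1,2,4,\dots$, starting from both ends and stopping at the middle. There are at most $C\Lambda$ blocks, and a killed path is killed in one of them.

Consider a block of $i$ legs, with $k_1$ legs before it and $k_2$ after it. Then $i\le i':=1+\min(k_1,k_2)$ and $1+\max(k_1,k_2)\ge k/3$. Bounding the two outer pieces by free kernels, we find that the block contributes

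$$\lesssim k^{-3/2}\,i'^{\,-3/2}\int_{|y'-y|\le C\Lambda\sqrt{i'}}u_i(y')\,dy'+O(a^\infty).$$

For $m=\lceil\Lambda^2i'\rceil$ we have $(p_m+p_{m+1})(y',y)\ge cm^{-3/2}$ on this ball, for both labels. Finally $u_ip_m\le u_{i+m}$, because $P_q^m\le p_m$. This proves (16).

Now split the following integral at $|x-y|=\sqrt k$:

$$\int g(x-y)\,u_J(y)\,\hat R_q(y,x')\,dy\lesssim\sqrt k\;h(x-x').\tag{17}$$

In the inner region the bound follows from $u_J\le1$ and (7). In the outer region,

$$g(x-y)\le2k^{-1/2}h(x-x')\,(1+|y-x'|/\ell)^4 .$$

The last factor is $O(1)$ for $|y-x'|\le\Lambda^C\ell$, and there (15) applies. By (7), larger distances contribute $O(a^\infty)h(x-x')$. This proves (17).

Combining (14), (16) and (17) gives

$$G_qS'R_q\lesssim a\,h\sum_{k\le j}k^{-1}\lesssim a\,h.\tag{18}$$

Hence $B(t)\lesssim a$, and (5) is proved.

Lowering $\mu$ amounts to multiplying $q_0$ by a constant less than 1. So (5) and the Schur test give the operator bound

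$$\|\rho_1(\mu')-\rho_1^{\rm id}(\mu'-\sigma)\|\lesssim\bar a\,\ell^3\qquad\text{for all }\mu'\le\mu.\tag{19}$$

We turn to the particle number. Take $q=q_0$, drop the subscript, and write $U=|x/L|^n$, so that $L^3=(2/\tau)^\alpha$. On a set of diameter $d$, the function $e^{-kU}$ varies by at most $C(dk^{1/n}/L)^{\min(n,1)}$. This is $O(\sqrt k/\ell)$ when $d\lesssim\sqrt k$ and $k\le j$. For $x,x'$ within distance $\Lambda$ of $y$, it follows that

$$R(x,x')=\sum_kp_k(x,x')\,e^{-kU(y)}+O(1/\ell).$$

Likewise $q_0(\gamma)=e^{-U(y)}+O(1/\ell)$ for legs that stay within $C\Lambda$ of $y$. By (9), up to a small kernel,

$$S(x,y)=16\pi a\,K(x,y)W(y),\qquad W=\sum_{k\text{ even}}p_k(0)\big(1-e^{-kU}\big)\le C\min(1,\sqrt U).$$

Equations (5) and (13) now give

$$E=16\pi a\,RW+O(a^2hW)+O(\hat G\mathsf r).\tag{20}$$

To take the trace of (11) we need, for $b=0$ or $1/2$ and $k\le j$,

$$\int U(y)^bK^k(y,y+z)\,dy\le CL^3k^{-s-b}\,p_{2k}(z).\tag{21}$$

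Here $y,z\in\mathbb R^3$. To prove it, apply Jensen's inequality to the time integral along the bridge $y+\beta_t$, and translate $y$ by $\beta_t$. Then use $U(\beta_t)\le k^{-1}(|\beta_t|/\sqrt k)^n$, which holds since $k\le r_0^2$.

Writing $R=\sum_{k\le j}K^k+K^jR$ and using (7), we deduce

$$\iint WR+\iint gR\lesssim L^3\Big(\sum_{k\le j}k^{-s-1/2}+\ell^{1-2s}\Big)\lesssim L^3\ell^{1-\theta},\qquad \sup_z\int R(y,y+z)dy\lesssim L^3 .$$

So the errors in (20) contribute $O(aL^3\ell^{-\theta})$ to the trace of $ER$.

In $E(x,x)$ the errors are $O(a/\ell)$ pointwise. Indeed, between equal labels the identity part of $\hat G$ meets only the kernel $a^2g^3$. We use this bound for $|x|\le\Lambda^{1+2/n}L$. Outside that ball, $|E(x,x)|+R(x,x)\lesssim\int P(x',x)dx'$, whose integral there is $O(a^\infty)L^3$. Therefore

$$N(T,\mu)-N^{\rm id}(T,\nu)=16\pi a\sum_{k\text{ even}}k\int_{\mathbb R^3}W(y)K^k(y,y)\,dy+O(aL^3\ell^{-\theta}).$$

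We may replace $K^k(y,y)$ by $p_k(0)e^{-kU(y)}$ within the same error. For the tail, $\sum_{k>j}kK^k=K^j(jR+R\hat R)\lesssim\ell^2K^jg$. By (21) the terms $k>j$ then sum to $O(L^3\ell^{-2s})$, and so do their replacements.

For $k\le j$, let $d=\max|\beta_t|$. Both the weight of the bridge and $e^{-kU(y)}$ lie between the values of $e^{-kU}$ at the radii $|y|+d$ and $(|y|-d)_+$. The difference of these values, integrated against $\sqrt U$, is at most $CL^3k^{-s-1/2}(d/\ell)(1+d/\ell)^C$. Also $|e^{\nu k}-1|\le C\sqrt k/\ell$. So the $k$-th term changes by $O(L^3k^{-s-1/2}/\ell)$, and these changes sum to $O(L^3\ell^{-\theta})$.

The remaining integrals are $\lambda^{-3}\int e^{-2mU}=c_n\tau^{-\alpha}m^{-s}$, and $32\pi a/\lambda^3=4\bar a$. Under condition (3) we thus obtain

$$N(T,\mu)=N^{\rm id}(T,\nu)+c_n\zeta(\alpha)\tau^{-\alpha}\,\bar a\,\big[\alpha D(n)+O(\ell^{-\theta})\big],\tag{22}$$

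where

$$D(n)=\frac4{\alpha\zeta(\alpha)}\sum_{i,m\ge1}\frac1{i^{3/2}m^{1/2}}\Big[\frac1{m^{s}}-\frac1{(m+i)^{s}}\Big].\tag{23}$$

From now on $O$ and $o$ have their usual meaning. Every term in (23) is positive, and the sum over $i$ is at most $Cm^{-1-s}$. Hence $0<D(n)<\infty$ for all $n$.

Finite-size effects are contained in $N^{\rm id}$, which we treat with the standard heat-trace method.$^{19}$ With $\Theta(t)=\sum_{i\ge1}e^{-t(\varepsilon_i-\varepsilon_0)}$,

$$N^{\rm id}=M+\sum_{m\ge1}(1+1/M)^{-m}\,\Theta(m\tau).$$

As $t\to0$ we have ${\rm tr}\,e^{-tH}=c_nt^{-\alpha}[1+O(t^{1+2/n})]$. The upper bound is the Golden–Thompson inequality. The lower bound is Jensen's inequality for the Brownian bridge. After scaling, it only requires $\mathbb E|x+\epsilon\beta|^n\le|x|^n+C\epsilon^2(|x|+\epsilon)^{n-2}$ for a centred Gaussian $\beta$ of bounded variance, with $\epsilon=t^{1/2+1/n}$.

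Thus $\chi(t)=\Theta(t)-c_nt^{-\alpha}$ is asymptotic to $c_n\varepsilon_0t^{1-\alpha}$ at zero and is $O(t^{-\alpha})$ at infinity. We evaluate $\sum_m\chi(m\tau)$ by dominated convergence for $n<6$, as a harmonic sum for $n=6$, and as a Riemann sum for $n>6$. The result is $c_n\zeta(\alpha)\tau^{-\alpha}[\alpha e(n)+o(1)]\kappa$, where

$$\begin{array}{lll}
n<6:&\kappa=\tau,& e(n)=\varepsilon_0\,\zeta(\alpha-1)/[\alpha\zeta(\alpha)],\\[2pt]
n=6:&\kappa=\tau\ln(1/\tau),& e(n)=\varepsilon_0/[2\zeta(2)],\\[2pt]
n>6:&\kappa=\tau^{\alpha-1},& e(n)=\int_0^\infty\chi(t)dt\,/\,[\alpha c_n\zeta(\alpha)].
\end{array}\tag{24}$$

Replacing $(1+1/M)^{-m}$ by 1 costs at most $M^{-1}\sum_m m\Theta(m\tau)\le C\tau^{-\alpha}\kappa/(M\tau)$. As $\tau\to0$ and $M\tau\to\infty$, we therefore have

$$N^{\rm id}=M+c_n\zeta(\alpha)\tau^{-\alpha}\big[1+\alpha e(n)\kappa+o(\kappa)\big].\tag{25}$$

At finite $N$, condensation begins when one eigenvalue of $\rho_1$ rises far above the occupations of the low excited states, which are of order $1/\tau_0$. Accordingly we fix a threshold $M_*=X_*/\tau_0$. We define $T_c$ as the supremum of the temperatures $T\le2T_0$ at which the state with mean particle number $N$ has $N_0\ge M_*$. Let $N\to\infty$ with

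$$\bar a_0\ge\frac1N,\qquad X_*\to\infty,\qquad (X_*\ln N)^{C_2}\big(\bar a_0\,\tau_0^{-1/2}+\tau_0^{\theta/2}\big)\to0,\tag{26}$$

where $C_2$ is sufficiently large.

For $T_0/2\le T\le2T_0$, condition (3) then holds for all $M_*/2\le M\le2M_*$, with $\ell=\tau^{-1/2}$. Let $\eta$ be the largest value of the bound (19) over these $T$ and $M$. By (26), $\eta=o(1/\tau_0)$ and $\eta=o(\bar a_0N)$.

Let $\mu_\pm(T)$ correspond to $M=M_*\pm2\eta$. By (19), $N_0<M_*$ for all $\mu\le\mu_-$, while $N_0>M_*$ at $\mu_+$. With $\kappa_0=\kappa(\tau_0)$, Eqs. (22) and (25) give, uniformly in $T$,

$$\frac{N(T,\mu_\pm)}N=\Big(\frac T{T_0}\Big)^\alpha\big[1+\alpha D(n)\bar a+\alpha e(n)\kappa\big]+\frac{M_*}N+o(\bar a_0+\kappa_0).$$

Put $T_*=T_0[1-D(n)\bar a_0-e(n)\kappa_0-M_*/(\alpha N)]$, and note that $(M_*/N)^2=o(\kappa_0)$. For any fixed $\epsilon>0$ and large $N$, the ratio above exceeds 1 when $T\ge T_*+\epsilon(\bar a_0+\kappa_0)T_0$. The particle number increases with $\mu$, so at these temperatures $\mu<\mu_-$ and $N_0<M_*$.

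The ratio is less than 1 at $T=T_*-\epsilon(\bar a_0+\kappa_0)T_0$. By continuity, $\mu=\mu_+$ at some temperature in between, and there $N_0>M_*$.

This proves our main result. *For every $n>0$, in the limit (26),*

$$\boxed{\ \frac{T_c-T_0}{T_0}=-D(n)\,\frac a{\lambda(T_0)}-e(n)\,\kappa_0-\frac{M_*}{\alpha N}+o(\bar a_0+\kappa_0)\ }\tag{27}$$

Above $T_c$ the chemical potential never reaches $\mu_+$, so (19) also applies at $T_c$. There all eigenvalues of $\rho_1$ other than $N_0$ are $O(1/\tau_0)=o(M_*)$, and a single mode has condensed.

The third term in (27) describes the initial linear growth of the condensate. If $\bar a_0\gg\kappa_0$, every admissible threshold with $M_*=o(\bar a_0N)$ gives the same answer,

$$T_c=T_0\big[1-(D(n)+o(1))\,\bar a_0\big].$$

This range of $a$ is nonempty for every $n$, because $\kappa_0$ is smaller than $\tau_0^{1/2}$ by a power of $N$. Condition (26) allows $a/r_0$ to range from the Gross–Pitaevskii value $1/N$ up to $N^{-2n/3(n+2)}$, apart from logarithms. In this range $ar_0\ll\lambda^2$, so the criterion given in Ref. 9 for the local density approximation is not met.

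For $n<6$ the two parts of (23) can be summed separately. The first two terms of (27) then reproduce the two shift formulas of Ref. 7, and for $n=2$ those of Refs. 3 and 4. For $n\ge6$ each part diverges, but their difference stays finite and positive. The divergence and sign change of the interaction shift in Ref. 7 therefore do not occur. The finite-size law is also different: $\kappa_0$ is of order $N^{-1/2}\ln N$ at $n=6$ and $N^{-(n+6)/3(n+2)}$ for $n>6$.

Equations (19) and (22) place no upper limit on the size of the trap. They therefore apply also in the thermodynamic limit, $N\to\infty$ at fixed small $\bar a_0$. Choose $M=\bar a^{-2}\Lambda^{-2C_1}$, so that $X=1$ and (3) holds for large $N$. Uniformly for $T_0/2\le T\le2T_0$,

$$\frac{N^{\rm id}}{c_n\tau^{-\alpha}}\to\sum_{m\ge1}\frac{(1+1/M)^{-m}}{m^\alpha}\ge\zeta(\alpha)-CM^{-(1+\theta)/2}\ln M .$$

By (22), $N(T,\mu)$ exceeds $N$ for large $N$ whenever

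$$1-D(n)\,\bar a_0+\bar a_0^{\,\min(2,\,1+6/n)}\,|\ln\bar a_0|^{C_3}\le\frac T{T_0}\le2.\tag{28}$$

The actual chemical potential is then below $\mu$, and (19) gives $N_0\le2M\le\bar a_0^{-2}$, uniformly in $N$. *There is no condensation in the range (28).* Up to logarithms, the error in (28) has the order of the next term predicted in Ref. 9. We have not proved the matching lower bound on $T_c$ in this limit.

To summarize, the onset of condensation in a power-law trap is given, under condition (26), by the sum of an interaction shift and a finite-size shift. The derivation uses neither a mean-field nor a local density approximation. Weak repulsion lowers the critical temperature for every exponent, and it does so in the thermodynamic limit as well. The exponent $n=6$ marks a change in the finite-size law and not in the sign of the interaction shift.
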